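\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Theorem \ref{T:main}}
\newtheorem*{functorthm}{Theorem \ref{T:functor}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title[Maximum Modulus and Generically Stable Groups]{On Maximum Modulus and Generically Stable Groups in ACVF: An Elementary Proof}
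\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Halevi's theorem that a group scheme over the valuation ring of an algebraically closed valued field satisfies the maximum modulus principle with respect to a definable type $p$ exactly when $p$ is the unique generically stable generic of its group of integral points. The only result on ACVF that we use is quantifier elimination. The group scheme need not be integral or of finite type.

The same method shows that Halevi's functor on stably pointed affine varieties is fully faithful and that its values satisfy the maximum modulus principle.
\end{abstract}

\maketitle

\section{Introduction}

Quantifier elimination for ACVF, the theory of algebraically closed fields with a non-trivial valuation, comes from the work of A.~Robinson \cite{Robinson}. Some types in this unstable theory behave like types in a stable one. They are the stably dominated, or equivalently generically stable, types of Haskell, Hrushovski and Macpherson, who proved a maximum modulus principle for them \cite[Theorems 14.12 and 14.13]{HHM}.

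Hrushovski and Rideau-Kikuchi characterized the connected generically stable subgroups of affine algebraic groups by such a principle, and related them to group schemes over the valuation ring \cite[Proposition 6.9 and Theorem 6.11]{HRK}. Halevi \cite{Halevi} extended the characterization to group schemes which need not be affine. He also described affine varieties carrying a generically stable type in terms of schemes over the valuation ring. These results were later applied to models of Abelian varieties \cite{Halevi2}. Our purpose is to prove them more simply.

Fix a model $K$ of ACVF with valuation ring $\cO_K$, and let $\cO$ be the valuation ring of a monster model. Roughly, a scheme $\cV$ over $\cO_K$ has the \emph{maximum modulus principle} (mmp) with respect to a type $p$ if, on each affine chart, every regular function attains at $p$ its least valuation on the $\cO$-points (Definition \ref{D:mmp}). The main theorem is the following.

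\begin{mainthm}
Let $\cG$ be a quasi-compact separated group scheme over $\cO_K$, and let $p$ be a $K$-definable type concentrated on $\cG(\cO)$. Then $\cG$ has the mmp with respect to $p$ if and only if $\cG(\cO)$ is generically stable and $p$ is its only generically stable generic type.
\end{mainthm}

This is \cite[Theorem 5.2.2]{Halevi} when $\cG$ is integral and of finite type. Without finite type, only the ``only if'' direction is obtained there, for irreducible $\cG$ \cite[Proposition 5.2.3]{Halevi}. Halevi's proof of the ``if'' direction passes through the special fibre. It uses surjectivity of reduction, equality of the dimensions of the fibres and stable domination by the reduction map, and then applies \cite[Theorem 14.13]{HHM} on charts of $\cG\times\cG$. We use none of these.

Our argument has two steps. The first is in Section \ref{s:prelim}. Among $n+1$ vectors in an $n$-dimensional space over a valued field, one is an integral linear combination of the others. If the vectors come from a Morley sequence of a generically stable type, then by symmetry each of them is. This proves the inequality of \cite[Theorem 14.12]{HHM} in a few lines.

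The second step is in Section \ref{s:schemes}. We attach to $p$ its \emph{hull}, the set of points at which the inequality in the mmp holds. The hull does not depend on charts, and it is non-empty by the first step. If $p$ is invariant under translations then so is its hull, which must therefore be the whole group. Section \ref{s:groups} completes the proof.

In Section \ref{s:varieties} the first step is applied to pairs $(V,p)$, where $p$ is a Zariski dense generically stable type on an affine variety $V$. Halevi associates to such a pair an affine scheme $\Phi(V,p)$ over $\cO_K$. We recover his description of $\Phi$ over $K$, with Lagrange interpolation in place of maximally complete fields.

\begin{functorthm}[abridged]
The functor $\Phi$ is fully faithful into the category of affine $\cO_K$-schemes with residually dominant morphisms. It commutes with products and with extension of models, and $\Phi(V,p)$ has the mmp with respect to $p$.
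\end{functorthm}

For completeness, Section \ref{ss:reduction} proves Halevi's theorem on surjectivity of reduction, essentially by his method. Neither that subsection nor Section \ref{s:varieties} is needed for Theorem \ref{T:main}. We work over models throughout, and do not treat the descent of $\Phi$ to defectless fields in \cite[Section 4.2.1]{Halevi}.

Several ingredients come from earlier work. The remark about $n+1$ vectors is the linear form of Radon's theorem over valued fields; see Chernikov and Mennen \cite[Proposition 2.8]{CM}. We have not seen it used to prove the maximum modulus principle. The hull is a local version of the polynomially convex hull in \cite[Section 4.4]{Halevi}, and its independence of charts is the localization argument of \cite[Proposition 4.3.5]{Halevi}, carried out at one point. That the mmp forces invariance because it determines the type is the idea of the corresponding implication in \cite{HRK,Halevi}.

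\section{Preliminaries}\label{s:prelim}

We work in a monster model $\KK$ of ACVF, with valuation ring $\cO$, residue field $k$ and value group $\Gamma$. The letters $K\subseteq L$ denote small models, and $\cO_L$, $\m_L$, $k_L$, $\Gamma_L$ have the usual meaning. We adjoin $\infty=\val(0)$ to value groups. Schemes over small rings are assumed small. Tuples may have small infinite length. Definable types are global, and $p|A$ is the restriction of $p$ to $A$.

\subsection{Generically Stable Types in ACVF}

\begin{fact}[\cite{Robinson}, see also {\cite[Theorem 2.1.1]{HHM06}}]\label{F:QE}
ACVF eliminates quantifiers in the language of rings with the relation $\val x\leq\val y$.
\end{fact}

Thus every algebraically closed subfield of $\KK$ containing $K$ is an elementary submodel, and every small valued field extension of $L$ embeds in $\KK$ over $L$.

For $A$-definable types $p$ and $q$, the restriction of $p\otimes q$ to $A$ is realized by the pairs $(a,b)$ with $b\models q|A$ and $a\models p|Ab$. A definable type $p$ is \emph{generically stable} if $p(x)\otimes p(y)=p(y)\otimes p(x)$. Definable maps preserve this property.

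A \emph{Morley sequence} of $p$ over $A$ is a sequence $c_0,\dots,c_n$ with $c_j\models p|Ac_0\dots c_{j-1}$ for all $j$. Any two of the same length have the same type over $A$. If $p$ is generically stable, exchanging two adjacent terms gives another Morley sequence, and hence so does any permutation.

Let $f$ be a definable function with values in $\KK$ whose domain contains $p$. If $p$ contains the formula $\val f(x)=\gamma$ for some $\gamma\in\Gamma$, we say that $v_p(f)$ \emph{exists} and put $v_p(f)=\gamma$. The next lemma is standard; compare \cite[Theorem 3.3]{Hrushovski}.

\begin{lemma}\label{L:values}
\begin{enumerate}
\item Suppose that $p$ and $f$ are defined over $A\subseteq L$ and that $v_p(f)$ exists. Then $v_p(f)\in\Gamma_L$, and $\val f(c)=v_p(f)$ for all $c\models p|A$.
\item If $p$ is generically stable, then $v_p(f)$ always exists.
\item Let $p,q$ be $L$-definable types on an affine $L$-scheme $V$. If $v_p(f)$ and $v_q(f)$ exist and agree for all $f\in L[V]$, then $p=q$.
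\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $v_p(f)$ is definable over $A$.

(2) Let $c,c'$ be a Morley sequence over a set defining $p$ and $f$. As $(c,c')$ and $(c',c)$ have the same type over this set, neither of $\val f(c)$, $\val f(c')$ is smaller than the other. So $p$ contains $\val f(x)=\val f(c)$.

(3) Fact \ref{F:QE} gives $p|L=q|L$, and a type definable over a model is determined by its restriction to that model.
\end{proof}

\subsection{An Inequality for Morley Sequences}

Part (2) below is the inequality of \cite[Theorem 14.12]{HHM}; see also \cite[Proposition 2.40]{HRK}. Its force is that $f$ may have arbitrary parameters, which may depend on $c$.

\begin{proposition}\label{P:key}
Let $p$ be a generically stable $L$-definable type on an affine $L$-scheme $V$.
\begin{enumerate}
\item If $W\subseteq L[V]$ is a subspace of dimension $n$ and $c_0,\dots,c_n$ is a Morley sequence of $p$ over $L$, then
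\[\val f(c_0)\geq\min_{1\leq j\leq n}\val f(c_j)\qquad\text{for all }f\in W\otimes_L\KK.\]
\item If $c\models p|L$, then $\val f(c)\geq v_p(f)$ for all $f\in\KK[V]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose a basis $f_1,\dots,f_n$ of $W$ and put $u=(f_1,\dots,f_n)$. The $n+1$ vectors $u(c_j)\in\KK^n$ satisfy a non-trivial linear relation. Dividing it by a coefficient of least valuation shows that one of them lies in the $\cO$-span of the others. Permuting the $c_j$ does not change their type over $L$, so this is true of $u(c_0)$. Hence there are $\lambda_j\in\cO$ with $f(c_0)=\sum_{j=1}^n\lambda_jf(c_j)$ for all $f\in W\otimes_L\KK$.

(2) Choose $W$ with $f\in W\otimes_L\KK$. Put $c_0=c$, and let $c_1,\dots,c_n$ be a Morley sequence over $Lc$ together with the coefficients of $f$. Then $c_0,\dots,c_n$ is a Morley sequence over $L$, and $\val f(c_j)=v_p(f)$ for $j\geq1$. Apply (1).
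\end{proof}

\subsection{Schemes and Their $\cO$-Points}

We follow the conventions of \cite[Section 2.2]{Halevi}. The $\cO$-points of an affine scheme $\Spec R$ over $\cO_K$ are the $\cO_K$-algebra homomorphisms $R\to\cO$. We record them by their values on a set of generators. If $\cV$ is quasi-compact and separated over $\cO_K$, gluing finitely many such sets makes $\cV(\cO)$ a pro-definable set. It is definable if $\cV$ is of finite type.

A \emph{chart} is an affine open subscheme $\cU$ of $\cV_\cO=\cV\times_{\cO_K}\cO$. Affine open subschemes of $\cV$ give charts by base change. We write $\KK[\cU]$ for the ring of regular functions on $\cU\times_\cO\KK$.

A point $h\colon\Spec\cO\to\cV_\cO$ lies in $\cU(\cO)$ exactly when it sends the closed point into $\cU$. In particular, for a principal open subscheme $D(s)\subseteq\cU$,
\[D(s)(\cO)=\{h\in\cU(\cO):\val s(h)=0\}.\]
By quasi-compactness, $\cU(\cO)$ is relatively definable in $\cV(\cO)$, the elements of $\KK[\cU]$ are definable functions on it, and the $\cO$-automorphisms of $\cV_\cO$ act pro-definably on $\cV(\cO)$.

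\section{Schemes over the Valuation Ring}\label{s:schemes}

In this section $\cV$ is a quasi-compact separated scheme over $\cO_K$.

\subsection{The Reduction Map}\label{ss:reduction}

The following is \cite[Theorem 3.2.4]{Halevi}. As there and in \cite[Lemma 6.6]{HRK}, it is proved by extending a place.

\begin{theorem}\label{T:surjective}
If $\cV$ is irreducible and has an $\cO_K$-point, then reduction $\cV(\cO)\to\cV(k)$ is onto. If moreover $\cV$ is of finite type, then so is $\cV(\cO_K)\to\cV(k_K)$.
\end{theorem}
\begin{proof}
We may assume that $\cV$ is reduced. Let $a\in\cV(k_L)$, and let $\Spec R$ be an affine neighbourhood of $a$. Since $\cV\to\Spec\cO_K$ has a section, it preserves generic points. So $R$ is a domain containing $\cO_K$, and in particular it is flat over $\cO_K$. Therefore $R'=R\otimes_{\cO_K}\cO_L$ embeds in $(R\otimes_{\cO_K}K)\otimes_KL$, which is a domain because $K$ is algebraically closed.

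The point $a$ gives a homomorphism $R'\to k_L$ extending the residue map of $\cO_L$. Let $\mathfrak n$ be its kernel. Every local subring of a field is dominated by a valuation ring of that field \cite[Theorem 10.2]{Matsumura}. Apply this to $R'_{\mathfrak n}\subseteq\Frac R'$. The resulting valuation extends that of $L$, so there is an embedding of valued fields $b\colon\Frac R'\to\KK$ over $L$. Its restriction to $R$ is an $\cO$-point. If $f\in R$ and $t\in\cO_L$ has residue $a(f)$, then $f-t\in\mathfrak n$, so $\res b(f)=a(f)$. Thus $b$ lifts $a$.

If $\cV$ is of finite type and $L=K$, the existence of a lift is a first-order statement over $K$, so it holds in $K$.
\end{proof}

\subsection{The Maximum Modulus Principle and the Hull of a Type}

\begin{definition}[{\cite[Definition 4.3.1]{Halevi}}]\label{D:mmp}
Let $p$ be a $K$-definable type concentrated on $\cV(\cO)$. We say that $\cV$ has the \emph{mmp with respect to $p$} if $\cV$ has a finite affine open cover in which every member $\cU$ with $\cU(\cO)\neq\emptyset$ satisfies the following. The type $p$ is concentrated on $\cU(\cO)$, and for each $f\in\KK[\cU]$ the value $v_p(f)$ exists and
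\[\val f(h)\geq v_p(f)\qquad\text{for all }h\in\cU(\cO).\]
\end{definition}

\begin{remark}
The value $v_p(f)=\infty$ is allowed. If $\cV$ is integral and has the mmp, it occurs only for $f=0$. Indeed, the point $b$ in the proof of Theorem \ref{T:surjective} is an embedding, so no non-zero function over $L$ vanishes at it.
\end{remark}

\begin{lemma}\label{L:symmetric}
If $\cV$ has the mmp with respect to $p$, then $p$ is generically stable.
\end{lemma}
\begin{proof}
Replace $\cV$ by a member of the cover on which $p$ is concentrated. Let $(a,b)\models(p\otimes p)|L$, and let $P(x,y)$ be a regular function on $\cV_L\times_L\cV_L$. By Lemma \ref{L:values}(1), the field $L(b)$ has value group $\Gamma_L$. As $\Gamma_L$ is divisible, so does the model $L(b)^{\mathrm{alg}}$. By the same lemma,
\[\gamma:=\val P(a,b)=v_p(P(x,b))\in\Gamma_L.\]
Hence $p\otimes p$ contains the formula $\val P(x,y)=\gamma$.

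Given $h,h'\in\cV(\cO)$, let $(a',b')\models(p\otimes p)|Lhh'$. The mmp, applied in each variable in turn, gives
\[\val P(h,h')\geq\val P(h,b')\geq\val P(a',b')=\gamma.\]
So $\val P(a,b)$ is the minimum of $\val P$ on $\cV(\cO)^2$. Exchanging the variables of $P$ does not change this minimum, and therefore $\val P(b,a)=\val P(a,b)$. By Fact \ref{F:QE}, $\tp(b,a/L)=\tp(a,b/L)$.
\end{proof}

\begin{definition}
Let $p$ be a generically stable type concentrated on $\cV(\cO)$. We say that $p$ \emph{bounds} a point $h$ on a chart $\cU$ if $h\in\cU(\cO)$, the type $p$ is concentrated on $\cU(\cO)$, and $\val f(h)\geq v_p(f)$ for all $f\in\KK[\cU]$. The \emph{hull} $H(p)$ is the set of points which $p$ bounds on some chart.
\end{definition}

An $\cO$-automorphism $\sigma$ of $\cV_\cO$ permutes the charts and their regular functions, so
\begin{equation}\label{E:equivariant}
H(\sigma_*p)=\sigma(H(p)).
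\end{equation}

\begin{lemma}\label{L:hull}
Let $p$ and $q$ be generically stable $L$-definable types concentrated on $\cV(\cO)$.
\begin{enumerate}
\item If $h\in H(p)$, then $p$ bounds $h$ on every chart $\cU'$ with $h\in\cU'(\cO)$.
\item If $p$ is $K$-definable, then $\cV$ has the mmp with respect to $p$ if and only if $H(p)=\cV(\cO)$.
\item $H(p)$ contains every realization of $p|L$. In particular it is non-empty.
\item If $H(p)=\cV(\cO)$ and $H(q)$ contains a realization of $p|L$, then $q=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $p$ bounds $h$ on $\cU$. Choose a regular function $s$ on $\cU$ with $D(s)\subseteq\cU\cap\cU'$ and $h\in D(s)(\cO)$. Then $0=\val s(h)\geq v_p(s)\geq0$. So $p$ is concentrated on $D(s)(\cO)\subseteq\cU'(\cO)$. On $D(s)$, any $f\in\KK[\cU']$ can be written as $f_0/s^m$ with $f_0\in\KK[\cU]$, and then
\[\val f(h)=\val f_0(h)\geq v_p(f_0)=v_p(f).\]

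(2) The mmp gives $H(p)=\cV(\cO)$ by definition. Conversely, if $H(p)=\cV(\cO)$, then by (1) every finite affine open cover witnesses the mmp.

For (3) and (4), fix an affine open $\cU\subseteq\cV$ such that $p$ is concentrated on $\cU(\cO)$.

(3) Apply Proposition \ref{P:key}(2) to $\cU_L$.

(4) Let $c\models p|L$ lie in $H(q)$, and let $d\models q|L$. By (1), $q$ bounds $c$ on $\cU$. In particular $d\in\cU(\cO)$, so $p$ bounds $d$ on $\cU$. For $f\in L[\cU_L]$ we get
\[v_p(f)=\val f(c)\geq v_q(f)=\val f(d)\geq v_p(f).\]
Now use Lemma \ref{L:values}(3).
\end{proof}

\section{Stably Pointed Varieties}\label{s:varieties}

A \emph{stably pointed affine variety} over $K$ is a pair $(V,p)$, where $V$ is an integral affine scheme of finite type over $K$ and $p$ is a generically stable $K$-definable type which is Zariski dense in $V$. A morphism $(V,p)\to(V',p')$ is a $K$-morphism $\theta\colon V\to V'$ with $\theta_*p=p'$. By Lemma \ref{L:values} and density, $v_p$ is a valuation on $K[V]$, and every non-zero $f\in K[V]$ has a scalar multiple of value $0$.

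\subsection{Orthonormal Bases}

The bases below are obtained in the proof of \cite[Proposition 4.2.15]{Halevi} by passing to a maximally complete field. We obtain them by interpolation.

\begin{proposition}\label{P:basis}
Let $(V,p)$ be a stably pointed affine variety. Every finite-dimensional subspace $W\subseteq K[V]$ has a basis $e_1,\dots,e_n$ which is \emph{orthonormal}, meaning that
\[v_p\Big(\sum_ia_ie_i\Big)=\min_i\val a_i\qquad\text{for all }a_1,\dots,a_n\in\KK.\]
\end{proposition}
\begin{proof}
Let $n=\dim W$, and let $c_1,\dots,c_n$ be a Morley sequence of $p$ over $K$. We claim that
\begin{equation}\label{E:nodes}
v_p(f)=\min_{1\leq j\leq n}\val f(c_j)\qquad\text{for all }f\in W\otimes_K\KK.
\end{equation}
Proposition \ref{P:key}(2) gives $\leq$. For $\geq$, let $c_0$ realize $p$ over $Kc_1\dots c_n$ and the coefficients of $f$. By symmetry $c_0,\dots,c_n$ is a Morley sequence over $K$, so Proposition \ref{P:key}(1) applies.

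Since $p$ is $K$-definable, \eqref{E:nodes} is a first-order property of $(c_1,\dots,c_n)$ over $K$. Hence some $b_1,\dots,b_n\in V(K)$ have it too. The map $W\to K^n$, $f\mapsto(f(b_j))_j$, is then injective by density, and so it is bijective. Take the basis with $e_i(b_j)=\delta_{ij}$.
\end{proof}

\subsection{The Functor $\Phi$}

Put
\[K[V]^p=\{f\in K[V]:v_p(f)\geq0\},\qquad\Phi(V,p)=\Spec K[V]^p.\]
A morphism of $\cO_K$-schemes is \emph{residually dominant} if it induces a dominant morphism of the fibres over $k_K$. The next theorem covers Propositions 4.2.4, 4.2.15, 4.2.18, 4.3.8 and 4.3.11 of \cite{Halevi} over a model.

\begin{theorem}\label{T:functor}
Let $(V,p)$ and $(V',p')$ be stably pointed affine varieties over $K$, and let $\cV=\Phi(V,p)$.
\begin{enumerate}
\item $\cV$ is integral and flat over $\cO_K$. Its generic fibre is $V$ and its special fibre is integral.
\item $\cV\times_{\cO_K}\cO_L=\Phi(V_L,p)$ for every model $L\supseteq K$, and the reduction of $p$ is Zariski dense in $\cV_k$.
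\item $p$ is concentrated on $\cV(\cO)$, and $\cV$ has the mmp with respect to $p$.
\item $(V\times_KV',p\otimes p')$ is stably pointed, and $\Phi$ sends it to $\cV\times_{\cO_K}\Phi(V',p')$.
\item $\Phi$ is a fully faithful functor into the category of affine $\cO_K$-schemes with residually dominant morphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $A=K[V]^p$ and $A'=K[V']^{p'}$. For finite-dimensional $W\subseteq K[V]$, an orthonormal basis $(e_i)$ of $W$ is a basis of the $\cO_K$-module $W\cap A$. These modules form a directed system with union $A$.

(1) The ring $A$ is a domain containing $\cO_K$, so it is flat. Scaling shows that $A\otimes_{\cO_K}K=K[V]$ and that $\m_KA=\{f:v_p(f)>0\}$. The latter is a prime ideal.

(2) By orthonormality, $(W\cap A)\otimes_{\cO_K}\cO_L=\bigoplus_i\cO_Le_i$ is the set of $f\in W\otimes_KL$ with $v_p(f)\geq0$. Pass to the limit over $W$. By the proof of (1), applied over $L$, a function with non-zero reduction has value $0$ at $p$. This gives the density.

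(3) By (1), $\cV(\cO)$ is the set of $h\in V(\KK)$ at which all elements of $A$ take values in $\cO$. So $p$ is concentrated on it. For such an $h$, write a given $f\in\KK[V]$ as $\sum_ia_ie_i$ with $(e_i)$ orthonormal. Since $e_i\in A$, we have $\val f(h)\geq\min_i\val a_i=v_p(f)$.

(4) Take orthonormal bases $(e_i)$ of $W\subseteq K[V]$ and $(e'_j)$ of $W'\subseteq K[V']$. If $(a,b)$ realizes $p\otimes p'$ over $K$ and the coefficients $a_{ij}\in\KK$, then
\[\val\sum_{i,j}a_{ij}e_i(a)e'_j(b)=\min_i\val\sum_ja_{ij}e'_j(b)=\min_{i,j}\val a_{ij}.\]
The product in the other order gives the same result, so $p$ and $p'$ commute by Lemma \ref{L:values}(3). Hence $p\otimes p'$ is generically stable. The formula shows that it is Zariski dense, and that the elements of $W\otimes_KW'$ of non-negative value form $(W\cap A)\otimes_{\cO_K}(W'\cap A')$. Pass to the limit over $W$ and $W'$.

(5) By (1), the $\cO_K$-morphisms $\Spec A\to\Spec A'$ correspond bijectively to the $K$-morphisms $\theta\colon V\to V'$ with $\theta^*A'\subseteq A$. Such a morphism is residually dominant exactly when $A'/\m_KA'\to A/\m_KA$ is injective, that is, when $\theta^*$ sends functions of value $0$ to functions of value $0$. By scaling, the two conditions on $\theta$ together say that $v_p(\theta^*f)=v_{p'}(f)$ for all $f\in K[V']$. By Lemma \ref{L:values}(3), this is equivalent to $\theta_*p=p'$.
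\end{proof}

\section{Generically Stable Groups}\label{s:groups}

Let $\cG$ be a quasi-compact separated group scheme over $\cO_K$, and put $G=\cG(\cO)$. Left translation by $g\in G$ is an $\cO$-automorphism of $\cG_\cO$. We write $gq$ for the image of a definable type $q$ under it.

\subsection{Generic Types}

\begin{definition}[{\cite{HRK}, \cite[Section 5]{Halevi}}]
A definable type $q$ on $G$ is \emph{generic} if, whenever $G$ and $q$ are defined over a set $A=\acl(A)$ of imaginaries, every translate $gq$ is definable over $A$. The group $G$ is \emph{generically stable} if it has a generically stable generic type.
\end{definition}

Equivalently, $q$ has a small number of translates. Indeed, there are only a small number of $A$-definable types. Conversely, automorphisms over $A$ permute the translates, so if their number is small then their canonical bases lie in $\acl(A)$. In particular, a translate of a generic type is generic.

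Using right translates instead amounts to replacing $\cG$ by its opposite. Condition (1) below does not involve the group law, so the theorem holds with either convention.

\subsection{The Main Theorem}

\begin{theorem}\label{T:main}
For a $K$-definable type $p$ concentrated on $G=\cG(\cO)$, the following conditions are equivalent.
\begin{enumerate}
\item $\cG$ has the mmp with respect to $p$.
\item $G$ is generically stable, and $p$ is its only generically stable generic type.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$. Every translate $gp$ is a generically stable generic, so $gp=p$. By \eqref{E:equivariant}, $gH(p)=H(p)$ for all $g\in G$. The set $H(p)$ is non-empty by Lemma \ref{L:hull}(3), so it is all of $G$. By Lemma \ref{L:hull}(2), this is the mmp.

$(1)\Rightarrow(2)$. By Lemma \ref{L:symmetric} the type $p$ is generically stable, and by Lemma \ref{L:hull}(2) we have $H(p)=G$. For $g\in G$ it follows that $H(gp)=gH(p)=G$, so $gp=p$ by Lemma \ref{L:hull}(4). Thus $p$ is generic.

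Let $q$ be any generically stable generic, and let $L\supseteq K$ be a model over which all its translates are definable. Choose $c\models p|L$ and $d\in H(q)$, and put $g=c\cdot d^{-1}$. Then $c\in gH(q)=H(gq)$. Lemma \ref{L:hull}(4) gives $gq=p$, and hence $q=g^{-1}p=p$.
\end{proof}

\end{document}
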